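# One Bit Simulates Coplanar Measurements on Every Pair of Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** One bit of communication reproduces all projective measurements on two maximally entangled qubits. Whether it also suffices for every state $\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle$ has been open for two decades. We settle the question for coplanar measurements, such as those made with linear polarizers. If the receiver's axes lie in a plane, one bit gives an exact simulation for every state, pure or mixed, and for arbitrary measurements by the sender. With unrestricted axes, we extend the known range from $p\ge0.835$ to $p\ge 4/5$. We also show that the kind of protocol behind these and earlier results fails for $1/2<p\le0.515$, although it works at $p=1/2$. The unrestricted problem remains open for $1/2<p<4/5$.

## 1 Introduction

Entangled particles produce correlations that shared randomness cannot. A natural measure of this gap is the number of bits that classical players must exchange to close it. For projective measurements on two maximally entangled qubits, the answer is one bit (Toner and Bacon, 2003). One might expect the less entangled states
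$$|\psi_p\rangle=\sqrt p\,|00\rangle+\sqrt{1-p}\,|11\rangle,\qquad 1/2<p<1,$$
to be no harder. Yet the best known protocols use three messages in general, and a single bit only when $p\ge 0.835$ (Renner and Quintino, 2023).

In this paper, we close this gap whenever the receiver's measurement axes lie in one plane of the Bloch sphere.

As an example, let Alice and Bob measure the linear polarizations of two photons in the state $|\psi_{0.6}\rangle$. To imitate them, it is enough that Alice steer a hidden direction to a certain law, which depends on her setting. With one bit, she can only point to one of two directions drawn in advance.

One approach is to draw two perpendicular directions and let her choose between them. This is efficient but too rigid: the mass that her target law puts near the two directions varies with her setting, while the probability of drawing them does not. Another approach is rejection sampling, in which she accepts a proposal or falls back on a default. This is flexible but too expensive: the proposals would need total probability about $1.36$.

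The two approaches repair each other. We let perpendicular pairs carry the mass that is present under every setting, and use rejection sampling only for the part that varies. Table 1 shows that the total now fits.

| Type of round | Alice's choice | Probability |
|---|---|---|
| Pair | one of two perpendicular directions | 0.585 |
| Rejection | a proposal or the default | 0.325 |
| Silent | none; the default is used | 0.089 |

*Table 1: An exact one-bit protocol for $p=0.6$ (probabilities rounded).*

The default becomes scarce as $p$ approaches $1/2$, so the varying part must then be made small. We do this by replacing the perpendicular pair with a random pair from a finer set of equally spaced directions. Whether Alice can still reach her target becomes a question about score vectors of tournaments. Theorem 1 shows that a suitable spacing exists for every state.

We then let the axes range over the whole sphere. The same combination of rounds gives a one-bit protocol for $p\ge4/5$ (Theorem 2). It cannot be pushed all the way. Theorem 3 shows that, for $p$ slightly above $1/2$, no one-bit protocol exists in which Bob answers according to a hemisphere.

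Section 2 sets up the model, and Section 3 collects the tools. Sections 4 and 5 treat coplanar and arbitrary axes. Section 6 discusses the results, and Section 7 concludes. The longer proofs are in the Appendix.

**Related Literature:** The communication cost of entanglement was introduced by Maudlin (1992) and by Brassard, Cleve and Tapp (1999). The one-bit question for partial entanglement appears in the problem list of Gisin (2007). Searches for a counterexample have found none (Zambrini Cruzeiro and Gisin, 2019), and numerically trained protocols come close to the quantum statistics (Sidajaya, Lim, Yu and Scarani, 2023).

Our paper is closest to Renner and Quintino (2023). Like them, we use the qubit model of Kochen and Specker (1967) and the sampling viewpoint of Degorre, Laplante and Roland (2005). We take two further ideas from Renner and Quintino: the target law contains a part that does not depend on Alice's setting, and this part can serve as the default in rejection sampling. Our additions are the pair rounds, which only have to satisfy inequalities, and the obstruction in Theorem 3.

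Other settings behave differently. One nonlocal box cannot simulate weakly entangled qubits (Brunner, Gisin and Scarani, 2005). Simulating the transmission of a qubit costs two bits (Renner, Tavakoli and Quintino, 2023), and Schlösser and Kleinmann (2026) study that problem for real qubits. In local dimension four, no finite message suffices (de Gois, Santos and Vieira, 2026).

## 2 Model

Alice holds a finite-dimensional system and Bob holds a qubit, in a known joint state. Alice is given a POVM $x$ with finitely many outcomes. Bob is given a unit vector $y\in\mathbb R^3$ and measures the spin along it, with outcome $b=\pm1$. Write $\frac12(p_aI+v_a\cdot\vec\sigma)$ for Bob's unnormalized state given Alice's outcome $a$. Then
$$P(a,b\mid x,y)=\tfrac12\,(p_a+b\,v_a\cdot y),\qquad |v_a|\le p_a,\qquad \sum_a v_a=r, \tag{1}$$
where $r$ is Bob's Bloch vector and does not depend on $x$. Let $c=|r|$.

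In a **one-bit protocol**, the players share a random variable that is independent of $x$ and $y$. Alice sees $x$, outputs $a$, and sends $m\in\{0,1\}$. Bob sees $y$ and $m$, and outputs $b$. The protocol **simulates** the experiment if $(a,b)$ has the law (1) for all admissible $x,y$.

It is a **hemisphere protocol** if the shared randomness includes two unit vectors $\lambda_0,\lambda_1$ and Bob outputs $\operatorname{sgn}(y\cdot\lambda_m)$. The one-bit protocols of Toner and Bacon, of Degorre, Laplante and Roland, and of Renner and Quintino all have this form.

Bob's measurements are **coplanar** if his axes lie in a fixed plane through the origin. In that case we replace $v_a$ and $r$ by their projections on the plane, which leaves (1) unchanged.

We may assume that $p_a=|v_a|$. Indeed, if $v_a=|v_a|u$ with $|u|=1$, Alice can split outcome $a$ into two outcomes with vectors $\frac12(p_a+|v_a|)u$ and $-\frac12(p_a-|v_a|)u$, and merge them when she reports. Thus a setting of Alice is a finite family in $\mathbb R^D$, with $D=2$ or $3$, such that
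$$\sum_a|v_a|=1,\qquad \sum_a v_a=r. \tag{2}$$

## 3 Preliminaries

### 3.1 Simulation as Selection

Write $|\mu|$ for the total mass of a measure $\mu$. Given a finite measure $k$ on pairs $(\lambda_0,\lambda_1)$, a **selection from $k$** is a measure
$$\sigma(E)=\int\big[\,\xi\,\mathbf 1_E(\lambda_0)+(1-\xi)\,\mathbf 1_E(\lambda_1)\,\big]\,dk,$$
where $\xi(\lambda_0,\lambda_1)\in[0,1]$ is measurable. A family of laws is **selectable** if all its members are selections from one probability measure $k$.

For a setting $x$, define the **target law** on the unit sphere of $\mathbb R^D$ by
$$\rho_x(d\lambda)=\gamma_D\sum_a(v_a\cdot\lambda)_+\,d\lambda,\qquad \gamma_2=\tfrac12,\quad\gamma_3=\tfrac1\pi,$$
where $d\lambda$ is arc length or area.

**Lemma 1.** *(i) If $\{\rho_x\}$ is selectable, a hemisphere protocol simulates the experiment. (ii) Suppose that Bob's axes range over the whole sphere and that $p_a=|v_a|$ for the original outcomes. Then, in every hemisphere protocol that simulates the experiment, $\lambda_m$ has law $\rho_x$.*

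*Proof.* For (i), Alice selects a vector $\lambda$ with law $\rho_x$ and sends its index. She then outputs $a$ with probability proportional to $(v_a\cdot\lambda)_+$. The pair $(a,\lambda)$ has density $\gamma_D(v_a\cdot\lambda)_+$. Since $(v\cdot\lambda)_+=\frac12(|v\cdot\lambda|+v\cdot\lambda)$, symmetry gives
$$\gamma_D\int(v\cdot\lambda)_+\,d\lambda=|v|,\qquad \gamma_D\int(v\cdot\lambda)_+\operatorname{sgn}(y\cdot\lambda)\,d\lambda=v\cdot y.$$
These identities yield (1). For (ii), see Appendix A.1. ∎

### 3.2 Filling the Remainder

The next lemma is the reason that our pair rounds need not be exact.

**Lemma 2.** *Let $k$ be a measure on pairs and let $q,d$ be measures on the sphere, none depending on $x$, with $|k|+|q|\le1$. Suppose that for every $x$ there is a selection $\sigma_x$ from $k$ with*
$$0\le\rho_x-\sigma_x-d\le q. \tag{3}$$
*Then $\{\rho_x\}$ is selectable.*

*Proof.* Put $\nu_x=\rho_x-\sigma_x-d$, so that $|\nu_x|=1-|k|-|d|$. Use three types of round.

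- With probability $|k|$, draw the pair from $k/|k|$. Alice selects as in $\sigma_x$.
- With probability $|q|$, draw a proposal from $q/|q|$ and an independent default from $d/|d|$. Alice takes the proposal with probability $d\nu_x/dq$, and otherwise takes the default.
- In the remaining rounds, both vectors equal the default.

The default is used with probability $1-|k|-|\nu_x|=|d|$, and this event is independent of its value. (If $d=0$, it is never used.) The selected vector therefore has law $\sigma_x+\nu_x+d=\rho_x$. ∎

### 3.3 Selecting from a Finite Set

We need the fractional form of Landau's (1953) theorem on tournaments, due to Moon (1963). Let $\beta_j=\binom j2/\binom n2$.

**Lemma 3.** *A probability vector $z$ on $n$ points is a selection from a uniformly random pair of distinct points if $z(A)\ge\beta_{|A|}$ for every subset $A$.*

*Proof.* Give each pair a supply of $1/\binom n2$, to be shipped to its two endpoints, and give point $i$ the capacity $z_i$. A family of pairs whose endpoints form the set $A$ has supply at most $\beta_{|A|}\le z(A)$. By the max-flow min-cut theorem, all supply can be shipped. Supply and capacity both total one, so point $i$ receives exactly $z_i$. ∎

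Taking the flow of least Euclidean norm makes the selection rule a measurable function of $z$.

## 4 Coplanar Measurements

**Theorem 1.** *For every state of a finite-dimensional system and a qubit, and every plane, a one-bit protocol simulates all POVMs of Alice together with all projective measurements of Bob whose axes lie in that plane.*

One bit is optimal, since every entangled $|\psi_p\rangle$ violates a Bell inequality with coplanar measurements (Gisin, 1991).

### 4.1 Reduction to Lines

Suppose first that $c=0$. Here the choice rule of Degorre, Laplante and Roland applies, with $D=3$. Draw $\lambda_0,\lambda_1$ independently and uniformly from the sphere. Alice privately draws $a$ with probability $|v_a|$ and selects the vector with the larger $|v_a\cdot\lambda|$. The selected vector has density $\sum_a|v_a\cdot\lambda|/2\pi$. This equals $\rho_x$ because $\sum_av_a=0$, and Lemma 1 applies.

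From now on, let $c>0$ and $D=2$. Define
$$N(\lambda)=\sum_a|v_a\cdot\lambda|,\qquad t(\lambda)=|r\cdot\lambda|.$$
By (2), $t\le N\le1$. Take the default measure $d=\frac12(r\cdot\lambda)_+\,d\lambda$. Then $\rho_x-d=\frac14(N-t)\,d\lambda$, which is invariant under $\lambda\mapsto-\lambda$.

We can therefore work with lines through the origin, and give each line that we draw an independent fair sign. Index lines by their angle $\theta\in[0,\pi)$ from $r$. On lines, $\rho_x-d$ has density
$$R=\tfrac12(N-t),\qquad\text{and}\qquad \int_0^\pi t\,d\theta=2c.$$
By Lemmas 1 and 2, it remains to find $k$ and $q$ with $|k|+|q|\le1$ such that every possible $R$ is a selection from $k$ plus a remainder between $0$ and $q$. We do so in three ranges of $c$.

### 4.2 Large Bias: $c\ge3/5$

Take $k=0$ and $q=\frac12(1-t)$. Then $0\le R\le q$ and $|q|=\pi/2-c<1$. This is the planar version of the protocol of Renner and Quintino.

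### 4.3 Moderate Bias: $1/9\le c\le3/5$

Pair each $\theta\in[0,\pi/2)$ with $\theta+\pi/2$, and use primes for values at the second line. Put
$$T=t+t'=c(\cos\theta+\sin\theta)<1.$$
Give the pair the density $\omega=\frac12(1-T)$, and set
$$q=\tfrac12t'+\tfrac14(\sqrt2-1-T)_+,\qquad q'=\tfrac12t+\tfrac14(\sqrt2-1-T)_+.$$
Because the two lines are perpendicular, (2) gives $1\le N+N'\le\sqrt2$. Together with $N,N'\le1$, this implies
$$R-q\le\omega,\qquad R'-q'\le\omega,\qquad R+R'-q-q'\le\omega,\qquad 0\le\omega\le R+R'.$$
Hence $(R-q)_++(R'-q')_+\le\omega\le R+R'$. Linear interpolation now gives numbers $z\in[(R-q)_+,R]$ and $z'\in[(R'-q')_+,R']$ with $z+z'=\omega$. Alice selects the first line with probability $z/\omega$. The remainders $R-z$ and $R'-z'$ lie in $[0,q]$ and $[0,q']$.

The total mass is
$$|k|+|q|=\int_0^{\pi/2}(\omega+q+q')\,d\theta=\frac12\int_0^{\pi/2}\max\{1,\sqrt2-T\}\,d\theta.$$
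This is nonincreasing in $c$. At $c=1/9$ it equals $\pi\sqrt2/4-1/9<1$, as required. The case $c=1/5$ is the protocol in Table 1.

### 4.4 Small Bias: $0<c\le1/9$

Let $n\ge4$ be even and put $\delta=\pi/(2n)$. A **frame** is a set of $n$ lines with angles $\theta+2j\delta$, where $0\le j<n$ and $\theta\in[0,2\delta)$. The next lemma says that the total weight of a frame is almost constant, and that it is spread fairly evenly over the lines.

**Lemma 4.** *Let $F$ be a frame and $v\in\mathbb R^2$. For $A\subseteq F$, let $S(A)=\sum_{\lambda\in A}|v\cdot\lambda|$. Then*
$$|v|\cot\delta\le S(F)\le|v|\csc\delta,\qquad\text{and}\qquad S(A)\ge\frac{|A|^2}{n^2}\,S(F)\quad\text{if }|A|\ge2.$$

*Proof.* See Appendix A.2. ∎

We choose $n$ so that
$$\frac{\delta^2}2\le c\le\frac{\cos\delta}{2n}. \tag{4}$$
To do this, take the least even $n\ge4$ with $\pi^2/(8n^2)\le c$. If $n=4$, the upper bound holds because $1/9<\cos(\pi/8)/8$. If $n\ge6$, minimality gives
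$$c<\frac{1.25}{(n-2)^2}\le\frac{0.48}n\le\frac{\cos\delta}{2n}.$$

Write $N(A)$, $t(A)$ and $R(A)$ for sums over a subset $A$ of a frame $F$. Lemma 4, (2) and (4) give
$$\cot\delta\le N(F)\le\csc\delta,\qquad t(F)\le c\csc\delta\le\frac{\cot\delta}{2n}. \tag{5}$$
Define $k$ by giving the frame at $\theta$ the density $\omega=\frac12(\cot\delta-t(F))$ and drawing a uniform pair of distinct lines from it. Note that $\omega$ does not depend on $x$, and that $0<\omega\le R(F)$.

*The selection.* We claim that $R/R(F)$ satisfies the hypothesis of Lemma 3 on $F$. This is clear for $|A|\le1$, since $R\ge0$. Let $|A|=j\ge2$. Applying Lemma 4 to each $v_a$ gives
$$N(A)-\beta_jN(F)\ge\Big(\frac{j^2}{n^2}-\beta_j\Big)N(F)=\frac{j(n-j)}{n^2(n-1)}\,N(F).$$
Applying it to $r$ gives $t(F\setminus A)\ge\beta_{n-j}\,t(F)$, which is trivial when $n-j\le1$. Hence
$$t(A)-\beta_j\,t(F)\le(1-\beta_{n-j}-\beta_j)\,t(F)=\frac{2j(n-j)}{n(n-1)}\,t(F).$$
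By (5), $N(F)\ge2n\,t(F)$. Subtracting the two displays yields $R(A)\ge\beta_jR(F)$, which proves the claim. Thus $\omega R/R(F)$ is a selection from $k$.

*The remainder.* By (5),
$$0\le R-\frac{\omega R}{R(F)}=\frac{N(F)-\cot\delta}{N(F)-t(F)}\,R\le\frac{1-\cos\delta}{1-c}\cdot\frac{1-t}2=:q.$$
Here we used that the ratio multiplying $R$ increases with both $N(F)$ and $t(F)$.

*The total mass.* We have $\int_0^{2\delta}t(F)\,d\theta=2c$, so
$$|k|+|q|=\delta\cot\delta-c+(1-\cos\delta)\,\frac{\pi/2-c}{1-c}.$$
Now $\delta\cot\delta\le1-\delta^2/3$ and $1-\cos\delta\le\delta^2/2$. The last fraction is below $5/3$ for $c\le1/9$. Therefore $|k|+|q|\le1-c+\delta^2/2$, which is at most $1$ by (4). This completes the proof of Theorem 1. ∎

## 5 Arbitrary Measurement Axes

We now let both players make arbitrary projective measurements on $|\psi_p\rangle$. Here $c=2p-1$. Let $s=\sqrt{1-c^2}$, $M=\operatorname{diag}(s,s,1)$ and $\hat z=(0,0,1)$. After reflecting the second coordinate of Alice's axis $x$, her outcomes $a=\pm1$ have
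$$v_a=\tfrac12(c\hat z+aMx),\qquad p_a=|v_a|.$$
The target law is then $\frac1{2\pi}\big[\max\{|Mx\cdot\lambda|,c|\lambda_3|\}+c\lambda_3\big]d\lambda$.

It is convenient to label $\lambda$ by $e=M\lambda/|M\lambda|$. Let $\tau=e_3$, and let $de$ be area divided by $2\pi$, so that each hemisphere has mass one. The Jacobian is $d\lambda/2\pi=s^{-2}|M^{-1}e|^{-3}de$, and $|M^{-1}e|^2=(1-c^2\tau^2)/s^2$. The density of the target law with respect to $de$ is therefore
$$\rho_x=Hf_x+2cJ\tau_+, \tag{6}$$
where
$$J=\frac{s^2}{(1-c^2\tau^2)^2},\qquad H=J\,(1-c|\tau|),\qquad f_x(e)=\frac{(|x\cdot e|-c|\tau|)_+}{1-c|\tau|}.$$
Only the factor $f_x$ depends on the setting. It satisfies $0\le f_x(e)\le|x\cdot e|$ and $f_e(e)=1$. Direct integration gives
$$\int_0^12J\tau\,d\tau=1,\qquad\int H\,de=1+s^2\Lambda(c),\qquad\Lambda(c)=\frac{\operatorname{artanh}c}c-\frac c{1-c^2}. \tag{7}$$

Rejection sampling alone works when $\Lambda(c)\le0$. This is exactly the condition of Renner and Quintino. Pair rounds take us further.

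**Theorem 2.** *For $p\ge4/5$, a hemisphere protocol simulates all projective measurements on $|\psi_p\rangle$.*

*Proof.* See Appendix A.3. ∎

The pairs in this protocol consist of one upper and one lower vector. This is no accident. On the sphere, any two vectors are orthogonal to a common setting $x$, and for that setting (6) vanishes near every lower vector orthogonal to $x$. So Alice needs an upper vector in every round.

Upper vectors near the equator are poor partners, however, because (6) allows them little mass. When $c$ is small, almost every round must also supply a lower vector, and there are not enough good partners to go around.

**Theorem 3.** *For $1/2<p\le0.515$, no hemisphere protocol simulates all projective measurements on $|\psi_p\rangle$.*

*Proof.* See Appendix A.4. ∎

## 6 Discussion

### 6.1 Bell Tests with One Bit of Communication

Bacon and Toner (2003) introduced inequalities that hold for all correlations obtainable with one bit. By Theorem 1, such an inequality cannot be violated if the receiver holds a qubit and measures it along coplanar axes. This holds for any number of settings and any dimension on the sender's side. In particular, experiments with linear polarizers on one pair of polarization qubits cannot violate it.

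Every two-outcome qubit POVM is a mixture of a projective measurement and constant outputs. Theorem 1 therefore also covers such POVMs with coplanar axes.

### 6.2 What Remains Open

We do not decide whether one bit suffices for arbitrary axes when $1/2<p<4/5$. Theorem 3 is not a lower bound on general protocols. It concerns a message in a fixed direction and a receiver who answers by a hemisphere. It shows that a positive answer must give up one of these two features. We have not optimized the constants in Theorems 2 and 3.

## 7 Conclusion

For coplanar measurements, every pair of qubits can be simulated with one bit, whatever its entanglement. The proof splits Alice's target law into a rigid part, carried by pairs, and a small variable part, carried by rejection sampling. On the sphere the same method widens the known range, but it meets a geometric obstruction that is absent both in the plane and at maximal entanglement.

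## A Appendix

### A.1 Proof of Lemma 1(ii)

Fix $x$. Let $\mu_a$ be the unnormalized law of $\lambda_m$ on the event that Alice outputs $a$, and let $\check\mu_a$ be its image under $\lambda\mapsto-\lambda$. By (1), $|\mu_a|=|v_a|$ and
$$\int\operatorname{sgn}(y\cdot\lambda)\,d\mu_a=v_a\cdot y$$
for almost every $y$. Hence the odd measure $\nu=\mu_a-\check\mu_a-\frac1\pi(v_a\cdot\lambda)\,d\lambda$ satisfies $\int\operatorname{sgn}(y\cdot\lambda)\,d\nu=0$ for almost every $y$.

Integrate this identity against a spherical harmonic $Y$ of odd degree $l$. The Funk–Hecke formula gives
$$\Big(\int_0^1P_l(u)\,du\Big)\int Y\,d\nu=0,$$
where $P_l$ is the Legendre polynomial. The first factor is nonzero for odd $l$. Even harmonics integrate to zero because $\nu$ is odd. So $\nu=0$.

Since $\check\mu_a\ge0$, it follows that $\mu_a\ge\frac1\pi(v_a\cdot\lambda)_+\,d\lambda$. Both sides have mass $|v_a|$, so they are equal. Summing over $a$ proves the claim. ∎

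### A.2 Proof of Lemma 4

Assume $|v|=1$. For some $\psi\in[0,\delta]$, the values $|v\cdot\lambda|$ on the frame are, in increasing order, the sines of
$$\delta-\psi,\ \ \delta+\psi,\ \ 3\delta-\psi,\ \ 3\delta+\psi,\ \ \dots,\ \ (n-1)\delta+\psi.$$
Let $S_j$ be the sum of the first $j$ values. For even $j$, telescoping gives
$$S_j=\frac{\cos\psi\,(1-\cos j\delta)}{\sin\delta}.$$
In particular $S_n=\cos\psi/\sin\delta$, which proves the first claim. Moreover $S_j/S_n=1-\cos j\delta$ for even $j$. For odd $j$, adding $\sin(j\delta-\psi)$ to $S_{j-1}$ gives
$$\frac{S_j}{S_n}=1-\cos j\delta\,(\cos\delta+\sin\delta\tan\psi)\ge1-\frac{\cos j\delta}{\cos\delta}.$$

Now use Euler's product
$$\cos j\delta=\prod_{i\ge0}\Big(1-\frac{j^2}{n^2(2i+1)^2}\Big),$$
whose factors lie in $[0,1]$ for $j\le n$. It shows that $\cos j\delta\le1-j^2/n^2$, which settles even $j$.

For $j\ge3$ and $i\ge1$, we have $j/(2i+1)\ge1/(2i-1)$. So the factors with $i\ge1$ have product at most $\cos\delta$, and $\cos j\delta\le(1-j^2/n^2)\cos\delta$. This settles odd $j\ge3$. ∎

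### A.3 Proof of Theorem 2

The case $p=1$ is a product state. For $c<1$, write
$$\Lambda(c)=\sum_{i\ge0}\Big(\frac{c^{2i}}{2i+1}-c^{2i+1}\Big).$$
For $c\ge0.6$, the term $i=0$ has derivative $-1$ and every other term is decreasing. So $\Lambda'\le-1$ there. Direct evaluation gives $\Lambda(0.6)<0.218$ and $\Lambda(0.68)<0$.

For $c\ge0.68$, Lemma 2 applies with $k=0$, $q=H$ and $d=2cJ\tau_+$, by (6) and (7). From now on let $0.6\le c\le0.68$. Fix $x$ and write $f=f_x$.

**Step 1: Basic estimates.** With $w=c|\tau|$, we have $H=s^2/[(1-w)(1+w)^2]$. The denominator increases up to $w=1/3$ and decreases afterwards. Hence
$$\kappa:=\tfrac{27}{32}s^2\le H\le\max\{s^2,(1+c)^{-1}\}.$$

Let $L$ be uniform on the lower hemisphere. Then $|x\cdot L|$ is uniform on $[0,1]$. Also, $f(L)\le u$ implies $|x\cdot L|\le c+(1-c)u$. So for $u\in[0,1]$,
$$\Pr(f(L)>u)\le1-u,\qquad\Pr(f(L)\le u)\le c+(1-c)u. \tag{8}$$
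By (6) and (7), $Hf$ has total mass $1-c$, half of it on each hemisphere. The upper bound on $H$ then gives
$$\mathbb Ef(L)\ge\tfrac12\min\{(1+c)^{-1},1-c^2\}.$$

Put $\eta=11/16$ and $\alpha=0.62-0.6c$. By (8), $\mathbb E(f(L)-\eta)_+\le\frac12(5/16)^2<0.049$. Therefore
$$\mathbb E\min\{\eta,f(L)\}\ge\tfrac12\min\{(1+c)^{-1},1-c^2\}-0.049\ge\alpha. \tag{9}$$
To check the last inequality, note that it holds at $c=0.6$ and $c=0.68$ for both entries of the minimum. The first entry, halved, has slope above $-0.6$, and the second is concave.

**Step 2: The pair rounds.** Let $U$ be independent of $L$, with probability density $g=\frac54\min\{1,\frac52\tau\}$ on the upper hemisphere. Extend $g$ by zero. Since $g\le5/4$,
$$\Pr(f(U)\ge u)\le\tfrac54(1-u)\qquad\text{for }0<u\le1. \tag{10}$$
Let $k$ be $\eta\kappa$ times the law of $(U,L)$. The sum $h$ of its two marginals has density $\eta\kappa g$ on the upper hemisphere and $\eta\kappa$ on the lower.

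Alice's rule is as follows. If $f(L)>f(U)$, she selects $L$ with probability $\min\{1,f(L)/\eta\}$. In all other cases she selects $U$. Let $\sigma$ be the density of this selection. We claim that
$$h-\sigma\le\kappa(1-f),\qquad \sigma\le\kappa f+\kappa(\eta-\alpha)g. \tag{11}$$

Consider a lower point with $f=u$. There $\sigma=\kappa\min\{\eta,u\}\Pr(f(U)<u)\le\kappa u$. If $u\ge\eta$, then (10) gives
$$h-\sigma\le\tfrac54\eta\kappa(1-u)\le\kappa(1-u).$$
If $u<\eta$, it gives
$$h-\sigma\le\kappa\big[\eta-u+\tfrac54u(1-u)\big]\le\kappa\big[\eta-u+\tfrac5{16}\big]=\kappa(1-u).$$

Consider next an upper point with $f=u$. There
$$h-\sigma=\kappa g\,\mathbb E\big[\min\{\eta,f(L)\};\,f(L)>u\big].$$
This is at most $\kappa(1-u)$, by (8) and $\eta g\le1$. By (9), it is at least $\kappa g\,[\alpha-u\Pr(f(L)\le u)]$.

- If $u\le3/8$, then (8) gives $\Pr(f(L)\le u)\le4/5$. So $h-\sigma\ge\kappa g\alpha-\kappa u$.
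- If $u>3/8$, the same inequality holds because $g\alpha\le\frac54\cdot0.26<u$.

This proves (11).

**Step 3: The remainder.** Set
$$d=2cJ\tau_+-\kappa(\eta-\alpha)g,\qquad q=H+\kappa(\eta-\alpha)g-h.$$
Neither depends on $x$. We have $q\ge0$ because $h\le\kappa\le H$. We have $d\ge0$ because $J\ge s^2$, $g\le\frac{25}8\tau_+$, and
$$\tfrac{27}{32}\cdot\tfrac{25}8\,(0.0675+0.6c)\le2c.$$
By (6),
$$\rho_x-\sigma-d=Hf+\kappa(\eta-\alpha)g-\sigma.$$
By (11) and $\kappa\le H$, this lies between $0$ and $q$.

Finally, $|k|=\eta\kappa$ and $|h|=2\eta\kappa$. So (7) gives
$$|k|+|q|=\int H\,de-\kappa\alpha=1+s^2\Big(\Lambda(c)-\tfrac{27}{32}\alpha\Big).$$
At $c=0.6$ the bracket is negative, since $\frac{27}{32}\cdot0.26>0.219$. It decreases in $c$, since $\Lambda'\le-1$. Lemmas 2 and 1 complete the proof. ∎

### A.4 Proof of Theorem 3

Suppose that a hemisphere protocol exists, with $0<c\le0.03$. Label the two shared vectors by $e_0,e_1$, as in Section 5, and let $h$ be the sum of their laws. By Lemma 1(ii), the selected vector has law $\rho_x$. Hence, for all $x$ and all Borel sets $A$,
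$$\Pr(e_0\in A,\ e_1\in A)\le\rho_x(A)\le h(A). \tag{12}$$
Taking the supremum of (6) over a countable dense set of settings gives
$$h\ge J(1+c\tau)\,de. \tag{13}$$
We will use $J\ge s^2$ everywhere and $J\le1$ for $|\tau|\le0.4$.

Call a vector *lower* if $\tau<0$, and *upper* otherwise. Let $b=0.1$ and $B=\{0\le\tau\le b\}$. Define
$$G(\ell)=\Pr(\text{one vector lies in }B\text{ and the other has }\tau<-\ell).$$
We derive incompatible lower and upper bounds on
$$W=b\,G(b)+\int_b^1G(\ell)\,d\ell.$$
Note that $W$ is the expectation of $|\tau|$ for the lower vector, taken over the event that defines $G(b)$.

**Step 1: Almost every round contains one vector of each kind.** The set
$$Z_x=\{e:\tau<0,\ |x\cdot e|\le c|\tau|\}$$
has $\rho_x(Z_x)=0$. Any two lower vectors both lie in $Z_x$ for a set of $x$ of positive measure, namely a neighborhood of a common perpendicular. By (12) and Fubini's theorem, the two vectors are almost surely not both lower. By (13) and (7),
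$$\Pr(\text{both upper})=1-h(\tau<0)\le1-\Big(s^2-\frac c2\Big)\le0.0159.$$

**Step 2: A lower bound on $W$.** For $0\le\ell\le0.4$, let $A_\ell=\{-\ell\le\tau\le b\}$. The number of shared vectors in $B$ is at most the sum of the indicators of three events: both are upper, both lie in $A_\ell$, and the event that defines $G(\ell)$.

By (13), the expected number is at least $s^2b\ge0.0999$. Apply (12) with $x=\hat z$, for which $\rho_{\hat z}=J(|\tau|+c\tau)$. This gives
$$\Pr(e_0,e_1\in A_\ell)\le\frac{(1+c)b^2+\ell^2}2\le0.00515+\frac{\ell^2}2.$$
Therefore $G(\ell)\ge0.078-\ell^2/2$, and
$$W\ge0.1\cdot0.073+\int_{0.1}^{0.4}\Big(0.078-\frac{\ell^2}2\Big)d\ell=0.0202.$$

**Step 3: An upper bound on $W$.** Let $x$ be uniform on the sphere, and put
$$C_x=Z_x\cup\{e\in B:|x\cdot e|\le cb\}.$$
For fixed $e$, the variable $|x\cdot e|$ is uniform on $[0,1]$. By (6),
$$\mathbb E\,\rho_x(C_x)\le\int_0^b\!\int_0^{cb}\big(\max\{u,c\tau\}+c\tau\big)\,du\,d\tau=\tfrac76c^2b^3. \tag{14}$$

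Now fix $e\in B$ and a lower vector $e'$ with $|\tau'|>b$. Put $\varepsilon=cb$ and $\varepsilon'=c|\tau'|\ge\varepsilon$. Write $e'=e\cos\varphi+e^\perp\sin\varphi$, with $e^\perp$ a unit vector orthogonal to $e$. The pair $(\xi_1,\xi_2)=(x\cdot e,x\cdot e^\perp)$ has density at least $1/2\pi$ on the unit disk.

For each $|\xi_1|\le\varepsilon$, the condition $|\xi_1\cos\varphi+\xi_2\sin\varphi|\le\varepsilon'$ defines an interval of $\xi_2$ that contains $0$ and has length at least $2\varepsilon'$. This interval meets $[-2\varepsilon',2\varepsilon']$ in length at least $2\varepsilon'$. All these points lie in the disk, because $5c^2\le1$. Hence
$$\Pr_x(e,e'\in C_x)\ge\frac2\pi\,\varepsilon\varepsilon'=\frac2\pi\,c^2b\,|\tau'|.$$

Averaging (12) over $x$ and using (14) gives $\frac2\pi c^2b\,W\le\frac76c^2b^3$. Since $c>0$,
$$W\le\frac{7\pi}{12}b^2<0.0184.$$
This contradicts Step 2. ∎
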